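\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\sE}{\mathcal{E}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\WW}{\mathsf{W}}
\newcommand{\ZZ}{\mathsf{Z}}
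\newcommand{\HH}{\mathsf{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\MSL}{\mathrm{MSL}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\KW}{\mathrm{KW}}
\newcommand{\kw}{\mathrm{kw}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Characteristic classes of associated bundles]{Characteristic classes of associated bundles in SL-oriented theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Euler and Pontryagin classes of the bundle associated to an arbitrary representation of $\SL_2^m$, and hence those of any Schur functor of a vector bundle, in every $\SL$-oriented, $\eta$-invertible theory over every field. The answer is a product over the weights, formed with a formal group law. The law itself has denominators, but the products have coefficients in a polynomial ring which maps canonically to each such theory. This extends Levine's formulas for symmetric powers beyond Witt cohomology and removes their restriction on the characteristic. For bundles associated to representations of $\SL_2^m$ we also determine the Euler class without inverting $\eta$.
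\end{abstract}
\maketitle

\section*{Introduction}
In an oriented cohomology theory, the Chern classes of the bundle associated to a representation can be read off from the weights and the formal group law. An $\SL$-oriented theory comes with no formal group law. If the Hopf map $\eta$ acts invertibly, Ananyevskiy's splitting principle \cite{Ana15} allows one to replace a vector bundle by a sum of rank two bundles with trivial determinant. This leaves the problem of finding the characteristic classes of the representations of $\SL_2^m$.

Levine \cite{Lev19} took up this problem for Witt cohomology $H^*(-,\sW)$. By reducing the structure group to the normalizer of a torus, he proved for a rank two bundle $E$ that
\[
e(\Sym^nE)=n!!\cdot e(E)^{(n+1)/2}\quad(n\text{ odd}),\qquad
p(\Sym^nE)=\prod_{i=0}^{\lfloor n/2\rfloor}\bigl(1+(n-2i)^2e(E)^2\bigr),
\]
the first formula being stated in characteristic zero or prime to $2n$ \cite[Theorem 8.1]{Lev19}. Together with his formula for a tensor product, this gives a procedure which handles all Schur functors in characteristic zero, and those of degree less than the characteristic otherwise. D'Angelo \cite{DA} carried the rank two computations over to Witt theory $\KW$. Bachmann and Wickelgren \cite{BW} compute Euler numbers of bundles defined over $\Z$ by an integrality argument. For general theories, the classes of a triple tensor product are encoded in the formal ternary laws of D\'eglise and Fasel \cite{DF}; see \cite{Ana17,FH} for Witt theory and hermitian $K$-theory, and \cite{Hua} for the $\eta$-periodic case.

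Here we give a closed formula for all representations, in all $\SL$-oriented, $\eta$-invertible theories $\sE$, over all fields. Let $\exp(t)=t+a_1t^3+a_2t^5+\cdots$ be the generic odd power series, let $\log$ be its inverse, and for $\mu\in\Z^m$ put $[\mu]=\exp(\sum_i\mu_i\log x_i)$. Let $V$ be a representation of $\SL_2^m$ with non-zero weights $\pm\mu_1,\ldots,\pm\mu_r$, and let $V(E)$ be the bundle associated to $\SL_2$-bundles $E_1,\ldots,E_m$ with Euler classes $x_1,\ldots,x_m$. Our main result, Theorem~\ref{thm:main}, says that
\[
p(V(E))=\prod_{j=1}^r\bigl(1+[\mu_j]^2\bigr),\qquad
e(V(E))=\begin{cases}\epsilon(V)\prod_{j=1}^r[\mu_j]&\text{if $0$ is not a weight,}\\ 0&\text{otherwise,}\end{cases}
\]
where $\epsilon(V)$ is an explicit rank one form recording the orientation. The individual factors need not make sense in $\sE$. We show that the products have coefficients in a subring $B\subset\Q[a_1,a_2,\ldots]$, familiar from Stong's work on spin cobordism, and that $B$ maps canonically to the coefficient ring of $\sE$. No prime is inverted, and $V$ need not lift to characteristic zero. For a representation in characteristic two which does not lift, the second product is to be read as a uniquely determined square root of $\prod_j[\mu_j]^2$.

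After some recollections in section~\ref{sec:background}, we define $B$ and state the theorem in section~\ref{sec:statement}. In section~\ref{sec:Witt} we treat Witt theory, by means of a character on the Witt ring of representations of $\SL_2^m$; this takes the place of the passage to the normalizer. In section~\ref{sec:MSL} we deduce the theorem in characteristic $\neq2$ from results of Bachmann and Hopkins \cite{BH1} on the universal theory $\MSL[\eta^{-1}]$.

Section~\ref{sec:two} deals with characteristic two, where the coefficient ring of $\MSL[\eta^{-1}]$ is different. We compute it from Zolotarev's cofiber sequences \cite{Zol} and the Hopkins--Morel isomorphism at the characteristic, proved in the recent preprint \cite{BH2}. For related work on $\eta$-periodic spectra in characteristic two, see \cite{Ron}.

In section~\ref{sec:Schur} we specialize to symmetric powers and Schur functors. Levine's formulas turn out to hold over every field, and to be the leading terms of the formulas in a general theory. Finally, in section~\ref{sec:nonperiodic} we drop the assumption that $\eta$ is invertible and compute $e(V(E))$ in $\MSL$ itself. Here the Euler class of an even symmetric power need no longer vanish. The splitting principle is not available in this last setting, so that section concerns only bundles associated to $\SL_2$-bundles. The preprint \cite{BH2} is needed only in characteristic two and, in positive characteristic, for section~\ref{sec:nonperiodic}.

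\section{Recollections on Euler and Pontryagin classes}\label{sec:background}
Let $k$ be a field and $\Sm/k$ the category of smooth separated $k$-schemes of finite type. An \emph{$\SL$-oriented theory} is a commutative monoid $\sE$ in $\SH(k)$ with a normalized $\SL$-orientation. If $\sE$ is $\eta$-invertible, we write $\sE^n(X)=\sE^{2n,n}(X)\cong\sE^{n,0}(X)$ and $\sE_n=\sE^{-n}(k)$; then $\sE^*(X)$ is an algebra over the Witt ring $W(k)$. We set $\M=\MSL[\eta^{-1}]$.

An \emph{$\SL$-bundle} of rank $n$ is a vector bundle $E$ with a generator $\omega$ of $\det E$. Its Euler class $e(E)\in\sE^{2n,n}(X)$ is multiplicative in exact sequences, and is multiplied by $\la u\ra$ if $\omega$ is multiplied by $u\in k^\times$ \cite{Ana20}. The Pontryagin classes of a vector bundle are the signed Borel classes $p_i(E)=(-1)^ib_{2i}(E\oplus E^\vee)\in\sE^{8i,4i}(X)$, and $p=1+p_1+p_2+\cdots$.

\begin{theorem}[Panin--Walter \cite{PW1,PW2}]\label{thm:PW}
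Let $\sE$ be an $\SL$-oriented theory.\\
1. $\sE^{**}((\HP^N)^m)=\sE^{**}(k)[x_1,\ldots,x_m]/(x_1^{N+1},\ldots,x_m^{N+1})$, where the $x_i$ are the Euler classes of the tautological $\SL_2$-bundles.\\
2. There is a morphism $\MSL\to\sE$ which preserves Thom classes and induces ring homomorphisms on the cohomology of smooth schemes.
\end{theorem}

Any $m$-tuple $E=(E_1,\ldots,E_m)$ of $\SL_2$-bundles on $X\in\Sm/k$ is pulled back from some $(\HP^N)^m$, after replacing $X$ by an affine scheme which is an affine bundle over it. Thus, for a representation $V$ of $\SL_2^m$ with a generator of $\det V$, the classes of the associated bundle $V(E)$ are given by unique homogeneous power series $e(V)$, $p_i(V)$ in the nilpotent classes $x_i=e(E_i)$. By (2), it suffices to compute these series for $\MSL$, or for $\M$ if we only consider $\eta$-invertible theories.

The following splitting principle is due to Ananyevskiy \cite{Ana15}. In the form given here, with no condition on $k$, it is the combination of \cite[(4.2.1)]{Hau1} and \cite{Hau2}.

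\begin{theorem}\label{thm:split}
Let $\sE$ be $\SL$-oriented and $\eta$-invertible, and let $E$ be a vector bundle on $X\in\Sm/k$. There is a morphism $f:Y\to X$ in $\Sm/k$ such that $f^*E$ is a direct sum of $\SL_2$-bundles and at most one trivial line bundle, and such that $f^*$ is injective on $\sE$-cohomology, also when twisted by a line bundle.
\end{theorem}

An $\SL_2$-bundle $E$ is symplectic, and over an affine scheme the hyperbolic bundle $E\oplus E^\vee$ is isometric to $(E,\omega)\perp(E,-\omega)$. So for $\eta$-invertible $\sE$ its Borel classes are $0$ and $-e(E)^2$. By Theorem~\ref{thm:split} it follows, in any characteristic, that $p$ is multiplicative in exact sequences, that $p_r=e^2$ for an $\SL$-bundle of rank $2r$, and that $e=0$ in odd rank.

\begin{lemma}\label{lem:change}
Suppose an $\eta$-invertible theory has two $\SL$-orientations, with classes $e,p$ and $e',p'$, and that $e'=b(e)$ on $\SL_2$-bundles for an odd power series $b$. Express $\prod_{j=1}^rb(y_j)$ and $\prod_{j=1}^r(1+b(y_j)^2)$ as series in $y_1\cdots y_r$ and the elementary symmetric functions of the $y_j^2$. Then for an $\SL$-bundle $E$ of rank $2r$, the classes $e'(E)$ and $p'(E)$ are obtained by substituting $e(E)$ and the $p_i(E)$ in these series.
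\end{lemma}

\begin{proof}
This is clear for a sum of $\SL_2$-bundles, and Theorem~\ref{thm:split} gives the general case.
\end{proof}

\section{Stong's ring and the weight formula}\label{sec:statement}
Let $\Q[a]=\Q[a_1,a_2,\ldots]$ and $A=\Z[\beta,b_1,b_2,\ldots]$, with $a_i$ and $b_i$ of degree $4i$ and $\beta$ of degree $4$. From now on $b_i$ denotes this variable. Consider the power series
\[
\exp(t)=t+\sum_{i\ge1}a_it^{2i+1},\qquad b(x)=x+\sum_{i\ge1}b_ix^{2i+1},\qquad
s(t)=\frac{2}{\sqrt\beta}\sin\frac{\sqrt\beta\,t}{2}.
\]
The identity $\exp(t)=b(s(t))$ defines a graded embedding $\Q[a]\subset A\otimes\Q$, since it expresses $a_i$ as $b_i$ plus a polynomial in $\beta,b_1,\ldots,b_{i-1}$.

\begin{definition}
Let $B=A\cap\Q[a]$. Let $\log$ be the inverse series of $\exp$, and for $\mu\in\Z^m$ set
\[
[\mu]=\exp(\mu_1\log x_1+\cdots+\mu_m\log x_m)\in\Q[a][[x_1,\ldots,x_m]].
\]
\end{definition}

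We have $B\otimes\Q=\Q[a]$, and each $B_n$ is a direct summand of the finitely generated free abelian group $A_n$. For instance, $B_4$ is generated by $24a_1=24b_1-\beta$. If one identifies $\Q[a]$ with the rational oriented cobordism ring, then $B$ consists of the classes with integral $KO$-characteristic numbers; this ring occurs in Stong's description of spin cobordism modulo torsion \cite[Chapter XI]{Sto}.

Let $G=\SL_2^m$, with diagonal torus $T$. Let $U_i$ be the standard representation of the $i$th factor, with oriented basis $e_1,e_2$ of weights $1,-1$. Let $\sigma_i$ be the element of that factor with $\sigma_ie_1=e_2$, $\sigma_ie_2=-e_1$, and put $\sigma=\sigma_1\cdots\sigma_m$. Write $|\mu|$ for the sum of the coordinates of $\mu$, and call $\mu$ \emph{positive} if its first non-zero coordinate is positive. If $V=\bigoplus V_\mu$ is a finite dimensional representation of $G$ over $k$, then $\sigma V_\mu=V_{-\mu}$, and $\sigma^2=(-1)^{|\mu|}$ on $V_\mu$.

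From now on $\mu_1,\ldots,\mu_r\in\Z^m$ denote the positive weights of $V$, with multiplicities. Let $\omega$ be a generator of $\det V$, and suppose $V_0=0$. Choose a basis $v_1,\ldots,v_r$ of the sum of the positive weight spaces, with $v_j\in V_{\mu_j}$, and define $u\in k^\times$ and $d\in\Z$ by
\begin{equation}\label{eqn:ud}
v_1\wedge\sigma v_1\wedge\cdots\wedge v_r\wedge\sigma v_r=u\cdot\omega,\qquad d=\sum_{j=1}^r(|\mu_j|-1).
\end{equation}
A change of basis changes $u$ by a square. We have $1=\det(\sigma|V)=(-1)^d$, so $d$ is even if $\Char k\neq2$. We set
\[
\epsilon(V)=\la(-1)^{d/2}u\ra\ \text{ if }\Char k\neq2,\qquad\epsilon(V)=\la u\ra\ \text{ if }\Char k=2.
\]

\begin{theorem}\label{thm:main}
Let $k$ be any field and let $\sE\in\SH(k)$ be an $\SL$-oriented, $\eta$-invertible theory. There is a homomorphism of graded rings $\theta:B\to\sE_*$, natural in $k$ and $\sE$, such that the following hold for every $m$ and every representation $V$ of $\SL_2^m$ over $k$ with a generator of $\det V$.\\
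1. The elementary symmetric functions of the $[\mu_j]^2$ have coefficients in $B$, and
\[
p(V)=\theta\Bigl(\prod_{j=1}^r(1+[\mu_j]^2)\Bigr).
\]
2. If $V_0\neq0$, then $e(V)=0$.\\
3. Suppose $V_0=0$, and either $\Char k\ne2$ or $V$ has the character of a representation in characteristic zero. Then $\prod_j[\mu_j]$ has coefficients in $B$, and
\[
e(V)=\epsilon(V)\cdot\theta\Bigl(\prod_{j=1}^r[\mu_j]\Bigr).
\]
4. If $\Char k=2$, then $\theta$ factors canonically through the polynomial $\F_2$-algebra $\HH$ of \eqref{eqn:CF} below. For any $V$ with $V_0=0$, the image of $\prod_j[\mu_j]^2$ in $\HH[[x_1,\ldots,x_m]]$ has a unique square root, and $e(V)$ is $\epsilon(V)$ times the image of this square root.
\end{theorem}

The proof occupies the next three sections. We will need one algebraic fact about $B$.

\begin{lemma}\label{lem:HS}
$B$ is contained in the $\Z[1/2]$-subalgebra $R\subset\Q[a]$ generated by the coefficients of $S=[1,1]^2+[1,-1]^2$ and $D=[1,1]\cdot[1,-1]$.
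\end{lemma}

\begin{proof}
The series $J=[1,1]+[1,-1]$ is odd in $x_1$, so it has the form $2x_1(1+\cdots)$. As $J^2=S+2D$, extracting a square root shows that $J$ has coefficients in $R$. So does the formal group law $[1,1]=\frac12(J(x_1,x_2)+J(x_2,x_1))$.

Let $\LL\subset\Q[\alpha_1,\alpha_2,\ldots]$ be the Lazard ring, the universal exponential being $t+\sum\alpha_it^{i+1}$. The Hattori--Stong theorem \cite{Hat,Sto} states that a homogeneous element of $\LL\otimes\Q$ lies in $\LL$ if and only if its value on the exponential $c(e^t-1)$, with $c(z)=z+\sum c_iz^{i+1}$, lies in $\Z[c_1,c_2,\ldots]$. Let $\iota:\Q[a]\to\LL\otimes\Q$ send $a_i$ to $\alpha_{2i}$. The homomorphism $\rho$ classifying $[1,1]$ is left inverse to $\iota$, and $\rho(\LL)\subset R$.

Take $y\in B$ homogeneous. The value of $\iota(y)$ on $c(e^t-1)$ is the value of $y$ on the odd part of this series. Put $\beta=-1$, so that $s=2\sinh(t/2)$ and $e^{t/2}=s/2+\sqrt{1+s^2/4}$. Then $c(e^t-1)$ is a series $s+\cdots$ in $s$ over $\Z[1/2][c_1,c_2,\ldots]$. Since $s$ is odd in $t$, the odd part has the form $b(s(t))$ with all $b_i$ in this ring. As $y\in A$, its value lies in this ring too. Hence $\iota(y)\in\LL[1/2]$ and $y=\rho\iota(y)\in R$.
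\end{proof}

\section{The computation in Witt theory}\label{sec:Witt}
In this section $\Char k\neq2$. The spectrum $\KW$ represents Balmer's Witt groups and has $\KW_*=W(k)[\beta^{\pm1}]$, with $\beta$ of degree $4$. It is $\SL$-oriented by Koszul complexes \cite{PW3}. Setting $\beta=1$ identifies $\KW^{2*}(X)$ with the Witt ring $W^\pm(X)$ of symmetric and skew-symmetric bundles under tensor product, and the Euler class of an $\SL_2$-bundle with the class of its symplectic form. We fix the signs of $\beta$ and of the identification in degree two by these requirements. Put
\[
\kappa_\mu=s\Bigl(\sum_i\mu^{(i)}s^{-1}(x_i)\Bigr)\in\Q[\beta][[x_1,\ldots,x_m]],\qquad\mu=(\mu^{(1)},\ldots,\mu^{(m)}).
\]

\begin{proposition}\label{prop:KW}
In $\KW$ we have $p(V)=\prod_j(1+\kappa_{\mu_j}^2)$. If $V_0\neq0$ then $e(V)=0$, and if $V_0=0$ then $e(V)=\epsilon(V)\prod_j\kappa_{\mu_j}$. The products in these formulas lie in $\Z[\beta][x_1,\ldots,x_m]$.
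\end{proposition}

\begin{proof}
By homogeneity we may set $\beta=1$. We begin with the Euler class, for which we may assume that $\dim V$ is even.

\smallskip\noindent
\emph{Step 1: the middle exterior power.} For an $\SL$-bundle $(E,\omega)$ of rank $2n$, let $\lambda(E)\in W^\pm(X)$ be the class of $\Lambda^nE$ with the form $q$ defined by
\[
\xi\wedge\xi'=(-1)^{n(n-1)/2}q(\xi,\xi')\,\omega.
\]
Suppose $E=\bigoplus_{j=1}^nP_j$ is a sum of $\SL_2$-bundles. Then $\Lambda^nE$ is the sum of the bundles $\bigotimes_j\Lambda^{l_j}P_j$ with $\sum l_j=n$, and $q$ pairs the summand of index $(l_j)$ only with that of index $(2-l_j)$. The summand of index $(1,\ldots,1)$ is $\bigotimes_jP_j$ with the product form. The others come in pairs, and choosing one from each pair gives a Lagrangian in the orthogonal complement. So $\lambda(E)=\prod_je(P_j)=e(E)$. By Theorem~\ref{thm:split}, $\lambda(E)=e(E)$ for all $E$.

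\smallskip\noindent
\emph{Step 2: a character.} Let $W^\pm(G)$ be the Witt ring of representations of $G$ with an invariant non-degenerate symmetric or skew-symmetric form. Forming associated bundles is a ring homomorphism $W^\pm(G)\to W^\pm(X)$. It sends $[U_i]$ to $x_i$, and the class $\lambda(V)$, defined as above, to $e(V(E))$.

The $[U_i]$ generate $W^\pm(G)$ as a $W(k)$-algebra. Indeed, by repeatedly replacing a representation with $N^\perp/N$, for an isotropic subrepresentation $N$, one reaches an orthogonal sum of simple modules. Each simple module $L(\nu)$ is absolutely simple and self-dual, so its invariant form is unique up to a scalar, and the $[L(\nu)]$ span $W^\pm(G)$. The representation $\bigotimes_iU_i^{\otimes\nu^{(i)}}$ has $L(\nu)$ as a composition factor of multiplicity one, and its other factors have smaller highest weight. The reduction lowers multiplicities by even numbers. Hence $\prod_i[U_i]^{\nu^{(i)}}$ is a unit times $[L(\nu)]$ plus lower terms, and induction proves the claim.

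Let $(U,q)$ be a representation with a form of symmetry $\tau=\pm1$. On the weight space $U_\mu$, the form $q_\sigma(\xi,\xi')=q(\xi,\sigma\xi')$ is non-degenerate and has symmetry $\tau(-1)^{|\mu|}$. Define
\[
\ch(U,q)=\sum_\mu[U_\mu,q_\sigma]\,z^\mu\in W(k)[z_1^{\pm1},\ldots,z_m^{\pm1}],
\]
where skew-symmetric forms count as zero. This vanishes if $U$ has a Lagrangian stable under $T$ and $\sigma$. It is multiplicative, as a tensor product of two skew-symmetric forms over $k$ is hyperbolic. So $\ch$ is a $W(k)$-algebra homomorphism on $W^\pm(G)$. We have $\ch(U_i)=z_i+z_i^{-1}$, and these elements are algebraically independent over $W(k)$. Therefore $\ch$ is injective.

\smallskip\noindent
\emph{Step 3: the Euler class.} If $V_0\ne0$, the involution $\sigma$ of $V_0$ is diagonalizable, so $V=\ell\oplus V'$ with $\ell$ a line and both summands stable under $T$ and $\sigma$. For $\dim V=2n$, the subspace $\Lambda^nV'$ is then a stable Lagrangian of $\Lambda^nV$. Thus $\lambda(V)=0$.

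Suppose $V_0=0$. Then $V$ is the sum of the planes $P_j=kv_j\oplus k\sigma v_j$, which are stable under $T$ and $\sigma$. Give $P_j$ the symplectic form $q_j$ with $q_j(v_j,\sigma v_j)=1$. In the basis $v_j,\sigma v_j$, the form $q_j(-,\sigma-)$ is diagonal with entries $1$ and $-(-1)^{|\mu_j|}$. The decomposition in Step 1 is stable under $T$ and $\sigma$, and by \eqref{eqn:ud} the form on $\bigotimes_jP_j$ is $u\bigotimes_jq_j$. So
\[
\ch\lambda(V)=\la u\ra\,\Pi,\qquad\Pi=\prod_{j=1}^r\bigl(z^{\mu_j}-(-1)^{|\mu_j|}z^{-\mu_j}\bigr)\in\Z[z_1^{\pm1},\ldots,z_m^{\pm1}].
\]

We claim that $\Pi$ is invariant under $z_i\mapsto z_i^{-1}$. Replacing $\mu_j$ by $-\mu_j$ changes $\Pi$ at most by a sign. So for the weights which are not multiples of the $i$th basis vector we may use the representatives whose first non-zero coordinate other than the $i$th is positive. The corresponding factors are permuted. The remaining weights are those of the subspace $V''$ fixed by the other factors of $T$, which is a representation of the $i$th copy of $\SL_2$. Their factors are invariant for odd weights and change sign for even weights. If $N$ is the number of factors of the latter kind, then $(-1)^N=\det(\sigma_i|V'')=1$ in $k$, so $N$ is even. This proves the claim.

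Hence $\Pi=\Pi'(z_1+z_1^{-1},\ldots,z_m+z_m^{-1})$ for a polynomial $\Pi'$ over $\Z$, and Step 2 gives $e(V)=\la u\ra\Pi'(x_1,\ldots,x_m)$. To identify $\Pi'$, substitute $z_i=\sqrt{-1}\,e^{-\sqrt{-1}\,t_i/2}$. Then
\[
z_i+z_i^{-1}=2\sin(t_i/2),\qquad z^\mu-(-1)^{|\mu|}z^{-\mu}=\sqrt{-1}^{\,|\mu|-1}\cdot2\sin(\mu\cdot t/2).
\]
Thus $\Pi'=(-1)^{d/2}\prod_j\kappa_{\mu_j}$, as required.

\smallskip\noindent
\emph{Step 4: the Pontryagin classes.} We use the identity $s(t+t')s(t-t')=s(t)^2-s(t')^2$. By Step 3, two $\SL_2$-bundles $E,E'$ satisfy $e(E\otimes E')=\pm(e(E)^2-y^2)$, where $y=e(E')$. By Theorem~\ref{thm:split}, an $\SL$-bundle $E$ of rank $2n$ therefore satisfies
\[
e(E\otimes E')=\pm\sum_{i=0}^np_i(E)(-y^2)^{n-i},
\]
with a sign depending only on $n$. Adding a trivial representation if necessary, assume $\dim V=2n$. The representation $V\otimes U_{m+1}$ of $\SL_2^{m+1}$ has no zero weight. By Step 3, the series $y^{2(n-r)}\prod_{j=1}^r(\kappa_{\mu_j}^2-y^2)$ is an integral polynomial, and $e(V\otimes U_{m+1})$ is this polynomial times a unit of $W(k)$. The coefficient of $y^{2n}$ determines the unit, and the other coefficients give the formula for $p(V)$.
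\end{proof}

\begin{remark}
The homomorphism $\ch$ is a $W(k)$-valued form of the signature characters of representation theory \cite{Vog}. For the description of Witt groups of representations by simple modules, compare \cite{Zib}.
\end{remark}

\section{From Witt theory to $\MSL[\eta^{-1}]$}\label{sec:MSL}
We continue to assume $\Char k\neq2$. Let $\kw$ be the connective cover of $\KW$ for the homotopy $t$-structure. It inherits the $\SL$-orientation and has $\kw_*=W(k)[\beta]\subset\KW_*$, so Proposition~\ref{prop:KW} holds in $\kw$. The theory $\kw\wedge\MSL$ has two $\SL$-orientations. Let $x$ and $x'$ be the Euler classes of the universal $\SL_2$-bundle coming from $\kw$ and from $\MSL$, respectively.

\begin{theorem}[{Bachmann--Hopkins \cite[Theorems 1.1, 3.1, 4.1 and \S8]{BH1}}]\label{thm:BH}
\ \\
1. $\M_*$ is a polynomial $W(k)$-algebra with one generator in each degree $4,8,12,\ldots$.\\
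2. $(\kw\wedge\MSL)_*=W(k)[\beta,b_1,b_2,\ldots]=W(k)\otimes A$, where $x'=b(x)$.\\
3. There is a ring endomorphism $\psi^3$ of $\kw_{(2)}$ with $\psi^3(\beta)=9\beta$ and $\psi^3(x)=x-\beta x^3/3$, and a fiber sequence
\[
\mS[\eta^{-1}]_{(2)}\to\kw_{(2)}\xrightarrow{\varphi}\Sigma^4\kw_{(2)}\qquad\text{with }\beta\varphi=\psi^3-1.
\]
\end{theorem}

One can confirm that the sign of $\beta$ in (3) agrees with ours. Proposition~\ref{prop:KW} gives $e(\Sym^3U_1)=\pm x(3x-\beta x^3)$. Applying $\psi^3$ to this over $\Q$ and using Lemma~\ref{lem:change}, one finds that the coefficient $\gamma$ of $x^3$ in $\psi^3(x)$ satisfies $24\gamma=-8\beta$.

Let $h:\M_*\to W(k)\otimes A$ be the Hurewicz map.

\begin{lemma}\label{lem:hurewicz}
The products in Theorem~\ref{thm:main}(1) and (3) have coefficients in $B$. The formulas (1)--(3) for $\sE=\M$ hold after applying $h$, with $\theta$ replaced by the evident map $B\to W(k)\otimes A$.
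\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:change} to $\kw\wedge\MSL$. By Proposition~\ref{prop:KW}, the classes for the orientation coming from $\MSL$ are $p'(V)=\prod_j(1+b(\kappa_{\mu_j})^2)$, and $e'(V)=0$ or $\epsilon(V)\prod_jb(\kappa_{\mu_j})$ in the two cases. The same two statements show that these products lie in $A[[x_1,\ldots,x_m]]=A[[x_1',\ldots,x_m']]$, where $x_i'=b(x_i)$. Since $\exp=b\circ s$, we have $b(\kappa_\mu(x))=[\mu](x')$. So the coefficients of the products, as series in the $x_i'$, lie in $A\cap\Q[a]=B$.
\end{proof}

\begin{proposition}\label{prop:image}
The map $h$ is injective, with image $W(k)\otimes B$.
\end{proposition}

\begin{proof}
Smash the fiber sequence with $\MSL$, and let $\psi$ be the endomorphism of $W(k)\otimes A_{(2)}$ induced by $\psi^3$. This ring is concentrated in degrees divisible by $4$, as is $\M_*$, and $\beta$ is not a zero-divisor in it. So $h_{(2)}$ identifies $(\M_*)_{(2)}$ with the fixed ring of $\psi$. As $W(k)$ has no odd torsion, Theorem~\ref{thm:BH}(1) shows that $h$ is injective.

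Next, $1\otimes B$ lies in the image of $h$. It suffices to see this after inverting $2$ and after localizing at $2$. By Lemma~\ref{lem:hurewicz} for $V=U_1\otimes U_2$, the image contains the coefficients of $S$ and $D$, so Lemma~\ref{lem:HS} settles the first case.

For the second, note that $\psi$ is $W(k)$-linear and fixes $x'$. Writing $f(x)=x-\beta x^3/3$, we get $\psi=1\otimes\psi_0$, where $\psi_0$ is the endomorphism of $A_{(2)}$ defined by $\psi_0\beta=9\beta$ and $(\psi_0b)\circ f=b$. The triple angle formula gives $f(s(t))=s(3t)/3=(\psi_0s)(t)$. Hence
\[
\psi_0\exp=(\psi_0b)\circ(\psi_0s)=(\psi_0b)\circ f\circ s=b\circ s=\exp.
\]
So $\psi_0$ fixes all $a_i$, and $\psi$ fixes $1\otimes B$.

Finally, $W(k)\otimes B_n$ is a direct summand of $W(k)\otimes A_n$, hence of $h(\M_n)$. Both $W(k)\otimes B_n$ and $h(\M_n)$ are free $W(k)$-modules of rank $\dim\Q[a]_n$, so they are equal.
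\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\Char k\neq2$]
Define $\theta:B\to\M_*$ by $h(\theta(y))=1\otimes y$; this is compatible with field extensions. The formulas for $\M$ follow from Lemma~\ref{lem:hurewicz} and the injectivity of $h$. For general $\sE$, compose with the map $\M_*\to\sE_*$ given by Theorem~\ref{thm:PW}.
\end{proof}

Taking $k=\R$, we see in passing that $B$ is a polynomial ring over $\Z$ on generators of degrees $4,8,12,\ldots$.

\section{Characteristic two}\label{sec:two}
We first collect some facts valid over any field $k$. Grade the Lazard ring $\LL$ by complex dimension. Let $\partial:\LL_n\to\LL_{n-1}$ and $\Delta:\LL_n\to\LL_{n-2}$ be the operations given by the characteristic classes $c_1(\det^\vee)$ and $c_1(\det)c_1(\det^\vee)$. By Conner and Floyd \cite{CF}, \cite[Chapter X]{Sto}, $\Delta$ is surjective, and $\WW=\ker\Delta$ is a complex with differential $\partial$. Its cycles $\ZZ$ form a subring of $\LL$, its boundaries form an ideal in $\ZZ$, and
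\begin{equation}\label{eqn:CF}
\HH:=\ZZ/\partial\WW=\F_2[w_2,w_8,w_{12},w_{16},\ldots],\qquad\deg w_n=n.
\end{equation}
In particular $\HH_n=0$ for odd $n$.

The Hopkins--Morel isomorphism identifies the quotient of $\MGL$ by polynomial generators of $\LL$ with $H\Z$. It is due to Hoyois \cite{Hoy} away from the characteristic, and to Bachmann--Hopkins \cite{BH2} in general. By \cite{Spi} it implies that the slices of $\MGL$ are $s_q\MGL=\Sigma^{2q,q}H\LL_q$ and that $f_q\MGL$ is $q$-connective. The slice spectral sequence then gives
\begin{equation}\label{eqn:MGL}
\pi_{p,q}\MGL=0\ \ (p<2q),\qquad\pi_{2q,q}\MGL=\LL_q,\qquad\pi_{2q+1,q}\MGL=k^\times\otimes\LL_{q+1}.
\end{equation}

Zolotarev \cite[Theorem A and \S4]{Zol} constructs a cofiber sequence
\begin{equation}\label{eqn:Zol}
\MSL/\eta\xrightarrow{\ \iota\ }\MGL\xrightarrow{\ \Delta\ }\Sigma^{4,2}\MGL,
\end{equation}
in which $\iota$ is $\MSL$-linear and extends the forgetful map. If $\delta:\MSL/\eta\to\Sigma^{2,1}\MSL$ is the boundary map, then $\delta$ followed by the forgetful map agrees on $\pi_{2*,*}$ with $\pm\partial\circ\iota$. We write $\bar z\in\LL_n$ for the image of $z\in\pi_{2n,n}\MSL$.

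For $Y\in\SH(k)$ and a finitely generated field $K$ over $k$, put $\sS_n(Y)(K)=\pi_{n,0}(s_0Y)(K)$. There is a natural edge map $\pi_{n,0}(Y)(K)=\pi_{n,0}(f_0Y)(K)\to\sS_n(Y)(K)$. After inverting the characteristic, the first two parts of the next lemma are in \cite{Zol}.

\begin{lemma}\label{lem:CF}
1. $\iota$ identifies $\pi_{2n,n}(\MSL/\eta)$ with $\WW_n$, and there is an exact sequence
\[
\pi_{2n+2,n+1}\MSL\to\WW_{n+1}\xrightarrow{\ \delta\ }\pi_{2n,n}\MSL\to\M_n\to0.
\]
2. Sending $z$ to the class of $\bar z$ induces a ring homomorphism $\nu:\M_*\to\HH$.\\
3. $\sS_n(\M)$ is the constant functor $\HH_n$, and the edge map over $k$ is $\nu$.
\end{lemma}

\begin{proof}
By \eqref{eqn:MGL}, $\Delta$ is surjective on $\pi_{2q,q}$ and on $\pi_{2q+1,q}$. So $\pi_{p,q}(\MSL/\eta)$ is $\WW_q$ for $p=2q$ and zero for $p<2q$. It follows that
\[
\eta:\pi_{2n+j,n+j}\MSL\to\pi_{2n+j+1,n+j+1}\MSL
\]
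is bijective for $j>0$, and surjective with kernel $\delta(\WW_{n+1})$ for $j=0$. This gives (1). Each $\bar z$ is a cycle and $\overline{\delta y}=\pm\partial y$, which gives (2).

For (3), write $\M$ as the colimit of the spectra $M_q=\Sigma^{-q,-q}\MSL$ along $\eta$. Since $\MSL$ is effective, $s_0M_{-1}=0$. The cofiber of $M_{q-1}\to M_q$ is $\Sigma^{-q,-q}\MSL/\eta$. By \eqref{eqn:Zol}, its groups $\sS_*$ are concentrated in degree $q$, where the edge map identifies them with $\WW_q$. As $s_0$ commutes with colimits, $\sS_*(\M)$ is the homology of $\WW$ for the differential induced by $\delta$, that is, for $\pm\partial$. Under this identification $z\in\pi_{n,0}M_n$ goes to the class of $\bar z$.
\end{proof}

\begin{proposition}\label{prop:two}
Over $\F_2$, the map $\nu:\M_*\to\HH$ is an isomorphism. Over any field $k$ of characteristic two, $\M_*=W(k)\otimes\HH$.
\end{proposition}

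\begin{proof}
We work first over the infinite perfect field $k_0=\bigcup_i\F_{2^{3^i}}$. For $Y\in\SH(k_0)$, Levine's description of the zero slice gives
\[
(s_0Y)(K)\simeq|Y(\hat\Delta^\bullet_K)|,
\]
where $\hat\Delta^n_K$ is the semi-localization of the algebraic $n$-simplex at its vertices \cite[Theorems 7.1.1 and 9.0.3]{Lev08}; see also \cite{BF}. Strictly $\A^1$-invariant sheaves have no higher cohomology on these schemes \cite{CHK}. Consequently, for a homotopy module $F$, the groups $\sS_j(F)(K)$ are the homology groups of the complex $F_0(\hat\Delta^\bullet_K)$. Moreover, if $Y$ is $n$-connective for the homotopy $t$-structure, then $\sS_j(Y)=0$ for $j<n$.

Let $\sW=\sK^{MW}_*[\eta^{-1}]$. We prove in Lemma~\ref{lem:Nakayama} below that $\sS_*(\sW)$ is $\Z/2$ in degree zero, and that an $\eta$-invertible homotopy module with $\sS_0=0$ vanishes.

We show by induction on $n\geq0$ that $\sS_j(\tau_{\ge n}\M)\to\sS_j(\M)=\HH_j$ is bijective for $j\ge n$, and determine the homotopy modules of $\M$ along the way. The case $n=0$ holds because $\M$ is connective. Assume the statement for $n$, and let $F$ be the $n$th homotopy module. The triangle $\tau_{\ge n+1}\M\to\tau_{\ge n}\M\to\Sigma^nF$ shows that $\sS_0(F)=\HH_n$ and that $\sS_1(F)$ is a quotient of $\HH_{n+1}$.

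Lifting a basis of $\HH_n$ to $F_0(k_0)$, we get a map $g:\sW\otimes\HH_n\to F$ which is an isomorphism on $\sS_0$. As $\sS_0$ is right exact, the cokernel of $g$ has $\sS_0=0$, so $g$ is surjective. If $n$ is odd, the source of $g$ is zero. If $n$ is even, then $\sS_1(F)=0$, so $\sS_0(\ker g)=0$ and $\ker g=0$. Thus $g$ is an isomorphism in both cases. In particular $\sS_j(F)=0$ for $j>0$, and the triangle gives the statement for $n+1$. Since $W(k_0)=\Z/2$, we also conclude that $\nu$ is bijective over $k_0$.

It remains to descend. Let $k'$ be a finite subfield of $k_0$. Restriction from $\F_2$ to $k'$ followed by transfer is multiplication by the trace form, which has odd rank and so equals $1\in W(\F_2)$. The same holds for extensions between finite subfields of $k_0$. So restriction to $k_0$ is injective on the sections of any $\eta$-invertible homotopy module. The composition in the other order is the sum over the Galois group. That group has odd order, and acts trivially on $\M_*(k')$ because $\nu$ is injective and invariant. Hence $\M_*(\F_2)=\M_*(k_0)=\HH$. Now $g$ is defined over $\F_2$. Its kernel and cokernel vanish over $k_0$, hence over $\F_2$. Evaluating on $k$, a filtered colimit of smooth $\F_2$-algebras, finishes the proof.
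\end{proof}

The lemma we have just used follows an idea from \cite{Lev11} and \cite{Bac}, where the slice filtration is compared with the powers of the fundamental ideal $I\subset W$.

\begin{lemma}\label{lem:Nakayama}
Over $k_0$ the following hold.\\
1. $\sS_0(\sW)=\Z/2$ via the rank, and $\sS_j(\sW)=0$ for $j\neq0$.\\
2. If $F$ is an $\eta$-invertible homotopy module with $\sS_0(F)=0$, then $F=0$.
\end{lemma}

\begin{proof}
A finitely generated field $K$ of transcendence degree $e$ over $k_0$ has $[K:K^2]=2^e$. Every bilinear $(e+1)$-fold Pfister form over $K$ is therefore metabolic, and $I(K)^{e+1}=0$.

1. Let $\sI^q$ be the image of $\sK^{MW}_q$ in the Witt sheaf. By Kato's theorem \cite{Kato}, $\sI^q/\sI^{q+1}=\sK^M_q/2$. By Geisser--Levine \cite{GL}, the homotopy module $\sK^M_*/2$ is $H\Z/2$. For $q\ge1$ we have $s_0(\Sigma^{q,q}H\Z/2)=0$, so the complex $(\sK^M_q/2)(\hat\Delta_K^\bullet)$ is acyclic. Thus $\sI^q(\hat\Delta^\bullet_K)\to\sI^1(\hat\Delta^\bullet_K)$ is a quasi-isomorphism for all $q\geq1$. Since sections of $\sI^q$ are determined at the generic point, the source vanishes in simplicial degrees less than $q-e$. So $\sI^1(\hat\Delta^\bullet_K)$ is acyclic, which proves (1).

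2. We use the residues and transfers on the sections of a homotopy module over fields, with their usual compatibilities \cite[Chapters 4, 5]{Mor}, \cite{Feld}. We identify the weights of $F$ by $\eta$ and choose trivializations of all twists. A symbol $[v]$ then acts as $\la v\ra-1\in I$.

By assumption, every element of $F(K)$ has the form $y(1)-y(0)$, with $y\in F(K(t))$ unramified at $0$ and $1$. Let $K(\xi)$ be the residue field of a closed point of $\A^1_K$ at which $y$ ramifies, $\xi$ being the value of $t$. For $\alpha\in F(K(\xi))$, the element $\Tr_{K(\xi)(t)/K(t)}([t-\xi]\alpha)$ has residue $\alpha$ at this point, up to a unit, and no other residue on $\A^1_K$. Subtracting such elements from $y$ leaves an element unramified on $\A^1_K$, hence constant. Specializing at $0$ and $1$, we find
\[
y(1)-y(0)=\sum_\xi\Tr_{K(\xi)/K}\bigl(([1-\xi]-[-\xi])\alpha_\xi\bigr).
\]
So $F(K)$ is the sum of the groups $\Tr_{K'/K}(I(K')F(K'))$, over the finite extensions $K'/K$. Iterating and using the projection formula, we may replace $I(K')$ by $I(K')^{e+1}=0$. Thus $F$ vanishes on fields, and $F=0$.
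\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\Char k=2$]
We may take $\sE=\M$. Define $\theta$ as the composition
\[
B\xrightarrow{\ \theta\ }\M_*(\C)\xrightarrow{\ \nu\ }\HH\xrightarrow{\ \nu^{-1}\ }\M_*(\F_2)\to\M_*(k).
\]
Suppose first that $V$ is a tensor product of copies of the $U_i$. The series $p_i(V)$ is defined already in $\MSL$. Its image in $\LL[[x_1,\ldots,x_m]]$ is computed from the Chern roots by the universal formal group law, so it is the same over $\C$ and over $\F_2$. Hence so is $\nu(p_i(V))$, and (1) for $V$ follows from the case $k=\C$.

Both sides of (1) are multiplicative in exact sequences and have constant term $1$. The Grothendieck ring of representations of $G$ over $k$ is $\Z[U_1,\ldots,U_m]$. So (1), including the assertion on coefficients, holds for all $V$.

For the Euler class, we may replace $V$ by its semisimplification, with the induced orientation. This does not change $\epsilon(V)$, as one sees by choosing the $v_j$ adapted to a composition series. The simple modules are defined over $\F_2$, and rescaling $\omega$ has the same effect on $e(V)$ and $\epsilon(V)$. So we may assume $k=\F_2$, where $\epsilon(V)=1$.

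If $\dim V$ is odd then $V_0\ne0$ and $e(V)=0$. If $\dim V=2n$, then $e(V)^2=p_n(V)$. By (1), this is zero if $V_0\neq0$, and is $\theta(\prod_j[\mu_j]^2)$ otherwise. As $\HH[[x_1,\ldots,x_m]]$ is a domain of characteristic two, square roots in it are unique. This proves (2) and (4). In the situation of (3), the series $\prod_j[\mu_j]$ has coefficients in $B$ by the characteristic zero case, so its image is the square root in (4).
\end{proof}

\section{Symmetric powers and Schur functors}\label{sec:Schur}
Let $k$ be any field and let $\sE$ be $\SL$-oriented and $\eta$-invertible. We omit $\theta$ from the notation. As in \cite{Lev19}, we orient $\Sym^nU_1$ by the basis $e_1^n,e_1^{n-1}e_2,\ldots,e_2^n$.

\begin{corollary}\label{cor:sym}
Let $E$ be a rank two bundle on $X\in\Sm/k$, and put $x=e(E)$. Then $e(\Sym^nE)=0$ for even $n$, and
\[
e(\Sym^nE)=[1](x)\,[3](x)\cdots[n](x)\quad\text{for odd }n.
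\]
For all $n$ we have $p(\Sym^nE)=\prod_{i=0}^{\lfloor n/2\rfloor}\bigl(1+[n-2i](x)^2\bigr)$.
\end{corollary}

If $\det E$ is not trivial, the Euler classes lie in twisted cohomology, with twists identified modulo squares, and $x^2$ stands for $p_1(E)$.

\begin{proof}
By Theorem~\ref{thm:split} we may assume that $E$ is an $\SL_2$-bundle. The positive weights of $\Sym^nU_1$ are $n,n-2,\ldots$, and $0$ is a weight exactly when $n$ is even. It remains to see that $\epsilon=1$ for $n=2l+1$. Put $v_j=e_1^{n-j}e_2^j$, so $\sigma v_j=(-1)^jv_{n-j}$. The sequence $v_0,v_n,v_1,v_{n-1},\ldots$ is an even permutation of $v_0,\ldots,v_n$, so $u=(-1)^{l(l+1)/2}$. Also $d/2=\sum_{j=0}^l(l-j)=l(l+1)/2$. The two signs cancel.
\end{proof}

Now let $E$ have rank $n$, let $m=\lfloor n/2\rfloor$, and let $x_1,\ldots,x_m$ be the Euler classes of the summands provided by Theorem~\ref{thm:split}. Let $\lambda$ be a partition with at most $n$ rows. For a semistandard tableau $\tau$ of shape $\lambda$ with entries in $\{1,\ldots,n\}$, let $\mu(\tau)\in\Z^m$ have as $i$th coordinate the number of entries $2i-1$ minus the number of entries $2i$.

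\begin{corollary}
The Schur functor $S_\lambda E$ has $p(S_\lambda E)=\prod_{\mu(\tau)>0}(1+[\mu(\tau)]^2)$. Its Euler class vanishes if some $\mu(\tau)$ is zero. Otherwise
\[
e(S_\lambda E)=\epsilon\cdot\prod_{\mu(\tau)>0}[\mu(\tau)],
\]
where $\epsilon=\pm1$ is given by \eqref{eqn:ud} for a chosen generator of $\det S_\lambda(\Z^n)$.
\end{corollary}

\begin{proof}
The $\mu(\tau)$ are the weights of $S_\lambda(k^n)$ restricted to $\SL_2^m$. This representation is defined over $\Z$, so $u=\pm1$ for an integral choice of the $v_j$. Apply Theorem~\ref{thm:main}.
\end{proof}

\begin{ex}
1. For Witt cohomology, $\sE_*=W(k)$ is concentrated in degree zero, so one may replace each $[\mu]$ by the linear form $\mu\cdot x$. Corollary~\ref{cor:sym} becomes \cite[Theorem 8.1]{Lev19}, now with no condition on $k$.\\
2. In a general theory those formulas acquire higher terms. For example,
\[
e(\Sym^3E)=3x^2+\theta(24a_1)\,x^4+\cdots.
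\]
By Proposition~\ref{prop:image}, $\theta(24a_1)$ is a free generator of $\M_4$ over $W(k)$ if $\Char k\neq2$.\\
3. In characteristic $p>2$, the Frobenius twist of $U_1$ has weights $\pm p$ and does not lift to characteristic zero. Here $u=1$ and $d=p-1$, so the Frobenius pull-back of an $\SL_2$-bundle has Euler class $(-1)^{(p-1)/2}[p](x)$.
\end{ex}

\section{Theories in which $\eta$ is not invertible}\label{sec:nonperiodic}
Let $k$ be any field. We now compute $e(V)$ in $\MSL$, and thereby, by Theorem~\ref{thm:PW}, in every $\SL$-oriented theory. For a weight $\mu$, let $L_\mu$ be the corresponding line bundle on $BT$. Put
\[
C(V)=\prod_{j=1}^rc_1(L_{\mu_j})\,c_1(L_{-\mu_j})\in\LL[[x_1,\ldots,x_m]]\subset\MGL^{2*,*}(BT).
\]
This product of Chern roots is computed with the universal formal group law, and $x_i$ is the second Chern class of $U_i$. The description of $\pi_{2n,n}\MSL$ below is a variant of the cartesian square in \cite[Theorem D]{Zol}.

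\begin{theorem}
1. For even $n$, the map $\pi_{2n,n}\MSL\to\ZZ_n\times_{\HH_n}\M_n$ is bijective. If $\dim V$ is even, the coefficients of $e(V)$ lie in these groups. If $V_0=0$, the two components of $e(V)$ are $C(V)$ and the series of Theorem~\ref{thm:main}.\\
2. If $\dim V_0=1$, then $C(V)$ has coefficients in $\ZZ$, and $e(V)$ is obtained by applying $\delta$ to each of them.\\
3. If $\dim V_0\ge2$, then $e(V)=0$.
\end{theorem}

\begin{proof}
1. We use Lemma~\ref{lem:CF}. An element of the kernel is $\delta y$ with $y\in\WW_{n+1}$ a cycle. As $\HH_{n+1}=0$, the cycle $y$ is a boundary $\partial y'=\pm\overline{\delta y'}$. So $y$ comes from $\pi_{2n+2,n+1}\MSL$, and $\delta y=0$. For surjectivity, given a pair, lift its second component to $\pi_{2n,n}\MSL$ and correct the first by an element of $\delta(\WW_{n+1})$.

The image of $e(V)$ in $\MGL$ is the top Chern class, which is $C(V)$ if $V_0=0$ and zero otherwise. Together with Theorem~\ref{thm:main}, this proves (1), and also (3) when $\dim V$ is even.

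Now let $n=\dim V$ be odd, and let $X=(\HP^N)^m$. The bundle $V(E)\otimes O(1)$ on $X\times\P^1$ has determinant $O(n)$. Twisted $\MSL$-cohomology depends on the twist only modulo squares \cite{Ana20}, and the Thom space of $O(1)$ on $\P^1$ is $\P^2=\Sigma^{2,1}\mS/\eta$, with dual $\Sigma^{-4,-2}\mS/\eta$. So the Euler class of this bundle gives an element
\[
\xi\in\MSL^{2n+2,n+1}(X_+\wedge\P^2)=(\MSL/\eta)^{2n-2,n-1}(X).
\]
Restricting to a rational point of $\P^1$, that is, to the bottom cell of $\P^2$, gives $e(V)=\pm\delta\xi$. Rank one forms act trivially on the image of $\delta$, so choices of trivializations do not matter here.

Being $\MSL$-linear, $\iota$ factors as $\MSL/\eta\to\MGL/\eta\to\MGL$, where the second map is a retraction of $\MGL\to\MGL/\eta$. Put $y=c_1(O(1))$, so $y^2=0$. The Thom isomorphism identifies $(\MGL/\eta)^{2n-2,n-1}(X)$ with
\[
\MGL^{2n,n}(X\times\P^1)=\MGL^{2n,n}(X)\oplus\MGL^{2n-2,n-1}(X)\cdot y,
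\]
and $\MGL\to\MGL/\eta$ is, up to sign, the inclusion of the second summand. The image of $\xi$ is the top Chern class of $V(E)\otimes O(1)$, times a unit congruent to $\pm1$ modulo $y$. Each zero weight contributes a factor $y$ to this Chern class. It therefore equals $C(V)\cdot y$ if $\dim V_0=1$, and vanishes if $\dim V_0>1$. Hence $\iota\xi=\pm C(V)$ or $\iota\xi=0$, respectively.

Theorem~\ref{thm:PW}(1) extends to $\MSL/\eta$ by the five lemma. So $\xi$ is a polynomial in the $x_i$ with coefficients in $\WW$, on which $\iota$ and $\delta$ act coefficientwise, and $\iota$ is injective. This completes the proof of (3).

In case (2), the coefficients of $\xi$ are cycles, because $e(V)$ vanishes in $\MGL$. Since $2\ZZ\subset\partial\WW$ and $\delta$ kills boundaries, the remaining sign is irrelevant.
\end{proof}

\begin{ex}
Let $V=\Sym^2U_1$. Then $C(V)=4x+\gamma x^2+\cdots$ with $\gamma\in\ZZ_2$, so $e(V)=\delta(\gamma)x^2+\cdots$. For the multiplicative formal group law we have $x=2-L_1-L_{-1}$ and $C(V)=4x-x^2$, so $\gamma$ has Todd genus $-1$. As $\ZZ_2$ has rank one and $\HH_2=\Z/2$, the boundaries in $\ZZ_2$ are the multiples of $2$, and the class of $\gamma$ in $\HH_2$ is non-zero.

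If $\Char k\neq2$, then $\M_2=0$. By Lemma~\ref{lem:CF}, $\gamma$ does not come from $\pi_{4,2}\MSL$, and $\delta(\gamma)\ne0$. Thus $e(\Sym^2E)\neq0$ in $\MSL$ for the universal $\SL_2$-bundle $E$, although it vanishes in both $\MGL$ and $\MSL[\eta^{-1}]$. In characteristic two $\nu$ is surjective, so $\delta$ vanishes on $\ZZ$, and $e(V)=0$ for every representation $V$ of odd dimension.
\end{ex}

\begin{thebibliography}{99}

\bibitem{Ana15} A. Ananyevskiy, \emph{The special linear version of the projective bundle theorem}, Compos. Math. 151 (2015).

\bibitem{Ana17} A. Ananyevskiy, \emph{Stable operations and cooperations in derived Witt theory with rational coefficients}, Ann. K-Theory 2 (2017).

\bibitem{Ana20} A. Ananyevskiy, \emph{SL-oriented cohomology theories}, Contemp. Math. 745 (2020); arXiv:1901.01597.

\bibitem{Bac} T. Bachmann, \emph{On the conservativity of the functor assigning to a motivic spectrum its motive}, Duke Math. J. 167 (2018).

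\bibitem{BF} T. Bachmann, J. Fasel, \emph{On the effectivity of spectra representing motivic cohomology theories}, arXiv:1710.00594.

\bibitem{BH1} T. Bachmann, M. J. Hopkins, \emph{$\eta$-periodic motivic stable homotopy theory over fields}, arXiv:2005.06778.

\bibitem{BH2} T. Bachmann, M. J. Hopkins, \emph{Motivic Eilenberg--Mac Lane spaces at the characteristic}, arXiv:2611.02320.

\bibitem{BW} T. Bachmann, K. Wickelgren, \emph{Euler classes: six-functors formalism, dualities, integrality and linear subspaces of complete intersections}, J. Inst. Math. Jussieu 22 (2023).

\bibitem{CHK} J.-L. Colliot-Th\'el\`ene, R. Hoobler, B. Kahn, \emph{The Bloch--Ogus--Gabber theorem}, Fields Inst. Commun. 16 (1997).

\bibitem{CF} P. E. Conner, E. E. Floyd, \emph{Torsion in SU-bordism}, Mem. Amer. Math. Soc. 60 (1966).

\bibitem{DA} A. D'Angelo, \emph{KW-Euler classes via twisted symplectic bundles}, arXiv:2411.06504.

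\bibitem{DF} F. D\'eglise, J. Fasel, \emph{The Borel character}, arXiv:1903.11679.

\bibitem{FH} J. Fasel, O. Haution, \emph{The stable Adams operations on Hermitian K-theory}, Geom. Topol. 29 (2025).

\bibitem{Feld} N. Feld, \emph{Morel homotopy modules and Milnor--Witt cycle modules}, Doc. Math. 26 (2021).

\bibitem{GL} T. Geisser, M. Levine, \emph{The $K$-theory of fields in characteristic $p$}, Invent. Math. 139 (2000).

\bibitem{Hat} A. Hattori, \emph{Integral characteristic numbers for weakly almost complex manifolds}, Topology 5 (1966).

\bibitem{Hau1} O. Haution, \emph{Motivic Pontryagin classes and hyperbolic orientations}, arXiv:2203.06017.

\bibitem{Hau2} O. Haution, \emph{Odd rank vector bundles in eta-periodic motivic homotopy theory}, arXiv:2203.06021.

\bibitem{Hoy} M. Hoyois, \emph{From algebraic cobordism to motivic cohomology}, J. Reine Angew. Math. 702 (2015).

\bibitem{Hua} T. Huang, \emph{On $\eta$-periodic formal ternary laws}, arXiv:2607.06795.

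\bibitem{Kato} K. Kato, \emph{Symmetric bilinear forms, quadratic forms and Milnor $K$-theory in characteristic two}, Invent. Math. 66 (1982).

\bibitem{Lev08} M. Levine, \emph{The homotopy coniveau tower}, J. Topol. 1 (2008).

\bibitem{Lev11} M. Levine, \emph{The slice filtration and Grothendieck--Witt groups}, Pure Appl. Math. Q. 7 (2011).

\bibitem{Lev19} M. Levine, \emph{Motivic Euler characteristics and Witt-valued characteristic classes}, Nagoya Math. J. 236 (2019); arXiv:1806.10108.

\bibitem{Mor} F. Morel, \emph{$\A^1$-algebraic topology over a field}, Lecture Notes in Math. 2052, Springer, 2012.

\bibitem{PW1} I. Panin, C. Walter, \emph{Quaternionic Grassmannians and Borel classes in algebraic geometry}, arXiv:1011.0649.

\bibitem{PW2} I. Panin, C. Walter, \emph{On the algebraic cobordism spectra MSL and MSp}, arXiv:1011.0651.

\bibitem{PW3} I. Panin, C. Walter, \emph{On the motivic commutative ring spectrum BO}, arXiv:1011.0650.

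\bibitem{Ron} O. R\"ondigs, \emph{The zeroth stable homotopy groups of motivic spheres over the integers}, arXiv:2610.03069.

\bibitem{Spi} M. Spitzweck, \emph{Relations between slices and quotients of the algebraic cobordism spectrum}, Homology Homotopy Appl. 12 (2010).

\bibitem{Sto} R. E. Stong, \emph{Notes on cobordism theory}, Princeton University Press, 1968.

\bibitem{Vog} D. A. Vogan, \emph{Unitarizability of certain series of representations}, Ann. of Math. 120 (1984).

\bibitem{Zib} M. Zibrowius, \emph{Symmetric representation rings are $\lambda$-rings}, New York J. Math. 21 (2015).

\bibitem{Zol} E. Zolotarev, \emph{The geometric diagonal of the special linear algebraic cobordism}, arXiv:2409.16962.

\end{thebibliography}

\end{document}
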